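\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Borel groupoids as reductions of one locally compact groupoid]{Borel groupoids with Haar systems as reductions of one locally compact groupoid with application to measured groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A second countable, locally compact Hausdorff groupoid $\mathbb{G}$ with a continuous Haar system is constructed whose reductions to invariant Borel sets are exactly the standard Borel groupoids with a Borel Haar system, subject to a mild non-degeneracy condition. No measure on the unit space is needed and quasi-invariance can replace invariance, so this extends the Mackey--Weil converse of Haar's theorem from groups to groupoids. As an application every measured groupoid is shown to be isomorphic to $\mathbb{G}$, equipped with a quasi-invariant measure whose modular function is a fixed continuous homomorphism.
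\end{abstract}

\section{Introduction}

This paper proves a converse to Haar's theorem for groupoids. We construct a second countable, locally compact Hausdorff groupoid $\mathbb{G}$, with a continuous Haar system, such that every standard Borel groupoid with a Borel Haar system is isomorphic, Haar system included, to the reduction of $\mathbb{G}$ to an invariant Borel set of units. The one proviso is that if the measure on an orbit is purely atomic then the points of that orbit which are not atoms must be deleted first. This cannot be avoided in general, because a continuous Haar system has full support. If the given measures are only quasi-invariant then the same holds with equivalence of measures in place of equality.

For groups the converse is due to Weil and Mackey, \cite{Weil}, \cite{MackeyBorel}. For groupoids the problem arises from Mackey's virtual groups, \cite{MackeyVirtual}: does every measured groupoid come from a second countable locally compact groupoid with a continuous Haar system, the setting of \cite{RenaultBook}? Hahn supplied the invariant measures, \cite{Hahn}, and Ramsay found a locally compact groupoid topology on the reduction to a conull set of units, \cite{RamsayTop}. But a locally compact groupoid need not have a continuous Haar system, or even an open range map; see, for example, \cite{Buneci}. Enock (7.1 and 7.2 of \cite{Enock}) obtains a locally compact groupoid with a Haar system as a Gelfand spectrum, and identifies it with the given groupoid at the level of von Neumann algebras. Its unit space is the spectrum of a $C^*$-algebra whose multiplier algebra is $L^\infty$ of the original unit space, so it is not second countable unless the measure is atomic. We know of no earlier construction of a second countable model with a continuous Haar system for an arbitrary measured groupoid.

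These earlier results on groupoids all depend on a measure on the unit space and hold modulo its null sets. Ours needs no such measure, and one model serves for all groupoids. In these respects it is closer to Varadarajan's theorem that the Borel actions of a fixed locally compact group all embed in one compact action, \cite{Varadarajan}. For the realisation of Borel groupoids by Polish topologies see \cite{Chen}.

The next section fixes definitions and shows that Mackey's theorem can be applied to the isotropy groups in a Borel manner.

The third section treats groupoids with countable orbits. The plan is to compactify the unit space by Stone duality and then complete the resulting groupoid of germs inside its regular representation. The obstacle is that the isotropy groups vary arbitrarily, so their limits have no evident reason to be locally compact. It is overcome by observing that the translates of a convolution form a totally bounded set, with bounds that depend only on the measures of a few sets. The compact operator used is the one familiar from the Peter--Weyl theorem, and uniformity of this kind is well known in additive combinatorics, \cite{CrootSisask}.

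The fourth section reduces arbitrary orbits to countable ones and so proves the main theorem. The reduction is a pointwise form of the method of countable sections of \cite{FHM}, \cite{RamsayTop} and \cite{KechrisSections}.

The fifth section applies this to measured groupoids, where it turns out that the modular function can be made continuous as well.

\section{Systems of measures on a Borel groupoid}

Throughout, a \emph{Borel groupoid} is a groupoid whose arrows form a standard Borel space and whose structure maps are Borel, and \emph{locally compact} includes Hausdorff and second countable. We write $G^0$ for the units of $G$, $r$ and $s$ for range and source, $G^x=r^{-1}(x)$ and $G^x_y=r^{-1}(x)\cap s^{-1}(y)$. The \emph{reduction} of $G$ to $X\subseteq G^0$ is $G|X=r^{-1}(X)\cap s^{-1}(X)$. A family of measures $(m_z)$ is \emph{Borel} if $z\mapsto m_z(B)$ is Borel for every Borel set $B$.

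We use the basic theorems of descriptive set theory freely, \cite{KechrisBook}; in particular a Borel homomorphism between locally compact groups is continuous. The following four results will also be needed. In the first two the spaces are standard Borel and the families are Borel families of probability measures.

(A) If $P\subseteq Z\times T$ is Borel and $m_z(P_z)>0$ for all $z$, then there is a Borel map $t:Z\to T$ with $t(z)\in P_z$ (18.7 of \cite{KechrisBook}).

(B) If $m_z\ll m'_z$ for all $z$ then the densities can be chosen jointly Borel. The disintegrations of the $m_z$ over a given Borel map can also be chosen jointly Borel (Chapter 1 of \cite{Kallenberg}).

(C) A standard Borel group with a left quasi-invariant probability measure has a unique locally compact group topology generating its Borel structure, and the measure is equivalent to Haar measure (Theorem 7.1 of \cite{MackeyBorel}).

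(D) A locally compact groupoid with $r=s$ has a continuous Haar system if $r$ is open (Lemma 1.3 of \cite{RenaultIdeal}).

\begin{definition}
A \emph{system} on a Borel groupoid $G$ is a Borel family of measures $(\lambda^x)_{x\in G^0}$, with $\lambda^x$ concentrated on $G^x$, for which there is a Borel function $f>0$ with $\int f\,d\lambda^x=1$ for all $x$. It is

(i) \emph{quasi-invariant} if $\gamma\lambda^{s(\gamma)}$ is equivalent to $\lambda^{r(\gamma)}$ for every arrow $\gamma$; and,

(ii) a \emph{Haar system} if $\gamma\lambda^{s(\gamma)}=\lambda^{r(\gamma)}$ for every arrow $\gamma$.
\end{definition}

This is the usual notion of Borel Haar system, \cite{RenaultBorel}. A Haar system on a locally compact groupoid is \emph{continuous} if $\lambda^x$ is a Radon measure with support $G^x$ and $x\mapsto\int F\,d\lambda^x$ is continuous for every $F\in C_c(G)$.

Given a quasi-invariant system put $\alpha_x=s_*(f\lambda^x)$. This is a probability measure concentrated on the orbit of $x$, and its class depends only on the orbit. Call $x$ an \emph{atom} if $\alpha_x(\{x\})>0$. The system is \emph{atomic} if every unit is an atom, in which case the orbits are countable. A Borel set of units is \emph{thick} if it is conull for every $\alpha_x$; no measure is lost on reducing to a thick set.

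\begin{definition}
A unit $x$ is \emph{stray} if $\alpha_x$ is purely atomic and $x$ is not an atom.
\end{definition}

The units that are not stray form a thick Borel set. There are no stray units if $G$ is a group, or the groupoid of a Borel action of a locally compact group with its usual Haar system. On the other hand $1$ is stray in the pair groupoid $\{0,1\}^2$ if $\lambda^x$ is the point mass at $(x,0)$, and clearly no topology makes this Haar system continuous.

A \emph{bisection} is a Borel map $\sigma$, defined on a Borel set of units, such that $s\sigma(z)=z$ and $\bar\sigma=r\sigma$ is injective. By the \emph{range} of $\sigma$ we mean the image of $\bar\sigma$. Products and inverses are given by $(\sigma\tau)(z)=\sigma(\bar\tau z)\tau(z)$ and $\sigma^{-1}(\bar\sigma z)=\sigma(z)^{-1}$.

\begin{lemma}\label{isotropy}
$K$ is a Borel groupoid with unit space $Z$ and an atomic quasi-invariant system $\lambda$. Write $N_z=K^z_z$ and $N=\bigcup_zN_z$. Then each $N_z$ is a locally compact group (so, by translation, each $K^y_z$ is a locally compact space) and there are

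(i) Borel sets $N\supseteq V_0\supseteq V_1\supseteq\cdots$ whose fibres $V_{k,z}$ are symmetric, open and relatively compact, and form a base at the identity of $N_z$;

(ii) Borel maps $g_i:Z\to N$ such that $\{g_i(z)\}$ is a dense subset of $N_z$, and countably many bisections whose values are dense in every $K^y_z$; and,

(iii) an atomic Haar system $\kappa$, with $\kappa^z$ equivalent to $\lambda^z$, whose restriction to each $N_z$ is a left Haar measure.
\end{lemma}

\begin{proof}
Let $\nu_z$ be the normalised restriction of $f\lambda^z$ to $N_z$. It is left quasi-invariant, so (C) applies. Let $B_0=N,B_1,B_2,\dots$ be a countable algebra generating the Borel sets of $N$.

(i) Using the total variation norm, put
\[
\ell(g)=\sum_{n\ge0}2^{-n}\,\|g(1_{B_n}\nu_z)-1_{B_n}\nu_z\|\qquad(g\in N_z).
\]
Then $\ell$ is Borel. On each $N_z$ it is symmetric, subadditive and continuous, and it vanishes only at the identity. Since $\|g\nu_z-\nu_z\|\to2$ as $g\to\infty$, the set $\{\ell\le1\}$ is compact in $N_z$. Take $V_k=\{\ell<2^{-k}\}$.

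(ii) Consider the Borel set $A_{n,k}$ of those $g\in N_z$ with $\nu_z(B_n\cap gV_{k,z})>\frac12\nu_z(B_n)$. By (A) choose $g_{n,k}(z)$ in $A_{n,k}$ whenever $\nu_z(A_{n,k})>0$, and put $g_{n,k}(z)=z$ otherwise. Given $t\in N_z$ and $k$, let $O=tV_{k+1,z}$ and choose $B_n$ so close to $O$ that $\nu_z(B_n\cap O)>\frac12\nu_z(B_n)$. Then $O\subseteq A_{n,k}$, so $g_{n,k}(z)\in A_{n,k}$, and therefore $g_{n,k}(z)V_{k,z}$ meets $O$. Hence $\ell(t^{-1}g_{n,k}(z))<2^{1-k}$, which proves density.

The orbit relation $\{(y,z):\alpha_z(\{y\})>0\}$ is Borel with countable classes, so it is a countable disjoint union of graphs of Borel partial injections. By (A) these lift to bisections $\rho_j$. The bisections $\rho_jg_i$ are as required.

(iii) By (B) the image of $\nu_z\otimes\nu_z$ under $(g,t)\mapsto(g,gt)$ has a jointly Borel density $D_z(g,t)$ with respect to $\nu_z\otimes\nu_z$. If $\nu_z=\varphi h$, with $h$ a left Haar measure, then $D_z(g,t)=\varphi(g^{-1}t)/\varphi(t)$ almost everywhere. So for almost every $t$ the measure $D_z(tg^{-1},t)^{-1}d\nu_z(g)$ equals $\varphi(t)h$. Normalise it to give $V_{0,z}$ measure $1$ and average over $t$ with respect to $\nu_z$. This gives a Borel family of left Haar measures $h_z$.

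Let $\kappa^z$ be the sum of the measures $\rho_j(z)^{-1}h_{\bar\rho_jz}$. Its restriction to $K^z_y$ is $\gamma h_y$ for any $\gamma\in K^z_y$, so it is invariant and equivalent to $\lambda^z$. The function $\sum_i2^{-i}1_{g_i(z)V_{0,z}}$ is positive and $h_z$-integrable. Translating it by the $\rho_j^{-1}$, with weights $2^{-j}$, and normalising shows that $\kappa$ is a system.
\end{proof}

Finally we describe how to enlarge orbits. Let $K$ have unit space $Z$ and Haar system $\kappa$, and let $I\subseteq Z$ be Borel. Let $q$ be the projection from $(Z\setminus I)\sqcup(I\times[0,1])$ to $Z$, and let $\omega_z$ be the point mass or Lebesgue measure on $q^{-1}(z)$. The \emph{thickening} $K[I]$ is the groupoid of triples $(a,k,b)$ with $q(a)=r(k)$ and $q(b)=s(k)$, multiplied by $(a,k,b)(b,k',c)=(a,kk',c)$. It has the Haar system
\[
a\mapsto\int\delta_a\otimes\delta_k\otimes\omega_{s(k)}\,d\kappa^{q(a)}(k).
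\]
If $K$ is locally compact, $\kappa$ is continuous and $I$ is clopen, then $K[I]$ is locally compact and this Haar system is continuous. If $\kappa$ is atomic then $K[I]$ has no stray units.

\section{A locally compact model for countable orbits}

We first prove the main result for atomic Haar systems. The subset $I$ and the homomorphism $\theta$ are carried along for use in the following two sections.

\begin{proposition}\label{atomic}
There is a locally compact groupoid $H$, with an atomic continuous Haar system $\hat\kappa$, a continuous homomorphism $\hat\theta:H\to\mathbb{R}$ and a clopen set $\hat I\subseteq H^0$, having the following property. Say $K$ is a Borel groupoid with an atomic Haar system $\kappa$, $\theta:K\to\mathbb{R}$ is a Borel homomorphism and $I\subseteq K^0$ is Borel. Then there is a Borel isomorphism from $K$ onto the reduction of $H$ to an invariant Borel set, under which $\kappa$, $\theta$ and $I$ correspond to the restrictions of $\hat\kappa$, $\hat\theta$ and $\hat I$.
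\end{proposition}

The proof takes up this section. There is only a set of quadruples $(K,\kappa,\theta,I)$ up to isomorphism. Choose one from each class and from now on let $(K,\kappa,\theta,I)$ be their disjoint union, with unit space $Z$. A set or map on this union will be called Borel if it is Borel on each summand. Apply Lemma \ref{isotropy} to each summand and assemble the results, to obtain $V_k$, $g_i$ and countably many bisections of $K$. The restriction $h_z$ of $\kappa^z$ to $N_z$ is left invariant and equivalent to Haar measure, so is a left Haar measure.

Put $V=V_0$ and $W=V^4$. These and all other products of subsets of $N$ are formed fibrewise. If $A\subseteq N$ is Borel with open fibres then so is $AV$, because $g\in A_zV_z$ if and only if $g_i(z)\in A$ and $g_i(z)^{-1}g\in V$ for some $i$. If also $A_z$ is relatively compact then, by considering a maximal disjoint family of sets $aV_z$ with $a\in A_z$, we see that
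\begin{equation}\label{cover}
A_z\text{ is covered by at most }h_z(A_zV_z)/h_z(V_z)\text{ left translates of }W_z.
\end{equation}

Let $L_z$ be the real Hilbert space $L^2(K^z,\kappa^z)$. Each arrow $\gamma$ acts by left translation as an isometry of $L_{s(\gamma)}$ onto $L_{r(\gamma)}$, and $L_z$ is a sum of copies of the regular representation of $N_z$. A \emph{field} is a Borel function $v$ on $K$ whose restriction $v_z$ to $K^z$ lies in $L_z$ for all $z$. If $\sigma$ is a bisection then $\sigma v$ is the field equal to $\sigma(z)v_z$ at $\bar\sigma z$ and to zero off the range of $\sigma$. Define fields $v^k$ and $u$, vanishing off $N$, by
\[
v^k_z(g)=h_z(V_{k,z}\cap gV_{k,z}),\qquad u_z=v^0_z/\|v^0_z\|.
\]
The function $v^k_z$ is continuous and non-negative on $N_z$, and is positive exactly on $V_{k,z}^2$. So for any arrow $\gamma$,
\begin{equation}\label{detect}
\langle\gamma u_{s(\gamma)},u_{r(\gamma)}\rangle>0\quad\text{if and only if}\quad\gamma\in W.
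\end{equation}
Put $c(z)=\int_{N_z}\max(0,\langle gu_z,u_z\rangle-\frac12)\,dh_z(g)$, which is positive and finite. Now partition $Z$ into countably many Borel sets $Z_n$, the \emph{pieces}, each contained in or disjoint from $I$, on each of which the six Borel functions
\[
h_z(V_z^{13}),\quad\frac1{h_z(V_z)},\quad\frac1{\|v^0_z\|},\quad c(z),\quad\frac1{c(z)},\quad\sup_{W_z}|\theta|
\]
are bounded.

Call a bisection $\sigma$ \emph{bounded} if its domain and its range each lie in a single piece, $\theta\circ\sigma$ is bounded, and there is a $C$ such that, for all $z$ in its domain, $\sigma(z)^{-1}W_{\bar\sigma z}\sigma(z)$ is covered by $C$ left translates of $W_z$ and $\sigma(z)W_z\sigma(z)^{-1}$ is covered by $C$ left translates of $W_{\bar\sigma z}$. Bounded bisections are closed under inverses and products (the constants multiply). Conjugation by an arrow is a homeomorphism of isotropy groups, so by (\ref{cover}) the domain of any bisection splits into countably many Borel sets on which it is bounded. Also by (\ref{cover}), any bisection $\tau:Z_n\to W$ is bounded, since $W^3V=V^{13}$.

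Call a field $v$ \emph{tame} if, for every $n$ and $\varepsilon>0$, both $\|v_z\|$ and the number of $\varepsilon$-balls needed to cover $W_zv_z$ are bounded for $z\in Z_n$.

\begin{lemma}\label{tame}
The fields $v^k$ and $u$ are tame. If $v$ is tame and $\sigma$ is bounded then $\sigma v$ is tame.
\end{lemma}

\begin{proof}
Define $T_z:L^2(V_z^5)\to L^2(N_z)$ by $(T_z\xi)(t)=\int_{tV_{k,z}}\xi\,dh_z$. For $g\in W_z$ we have $gv^k_z=T_z(1_{gV_{k,z}})$, and $\|1_{gV_{k,z}}\|^2\le h_z(V_z)$. The square of the Hilbert--Schmidt norm of $T_z$ is $h_z(V_z^5)h_z(V_{k,z})$. So there is an $M$ such that, for all $z\in Z_n$, the set $W_zv^k_z$ lies in the image of the unit ball under an operator of Hilbert--Schmidt norm at most $M$. Such an operator has at most $4M^2/\varepsilon^2$ singular values above $\varepsilon/2$, so this image is covered by a number of $\varepsilon$-balls depending only on $M$ and $\varepsilon$. Hence $v^k$ is tame, and so is $u$.

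For the last assertion, $W_{\bar\sigma z}\sigma(z)v_z=\sigma(z)\big(\sigma(z)^{-1}W_{\bar\sigma z}\sigma(z)\big)v_z$ is covered by $C$ isometric images of $W_zv_z$.
\end{proof}

\begin{lemma}\label{nets}
There is a countable set $S$ of bounded bisections, closed under products and inverses and containing the identity of each piece, whose values are dense in every $K^y_z$ and which has the following properties. Let $\mathcal{U}$ consist of $u$, the $v^k$ and their images under $S$.

(i) For every $n$, finite $F\subseteq\mathcal{U}$ and $\varepsilon>0$ there is a finite set $T\subseteq S$ of bisections $Z_n\to W$ such that, for all $z\in Z_n$ and $g\in W_z$, some $\tau\in T$ satisfies
\[
|\theta(g)-\theta(\tau(z))|\le\varepsilon\quad\text{and}\quad\|gv_z-\tau(z)v_z\|\le\varepsilon\quad(v\in F).
\]

(ii) For every $z$ the vectors $v_z$, $v\in\mathcal{U}$, span a dense subspace of $L_z$.
\end{lemma}

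\begin{proof}
Let $F$ be any finite set of tame fields and give $W_z$ the continuous pseudometric that is the maximum of $|\theta(g)-\theta(g')|$ and the $\|gv_z-g'v_z\|$, $v\in F$. By tameness and the choice of pieces there is an $M$ such that no $W_z$, $z\in Z_n$, has more than $M$ points at mutual distances greater than $\varepsilon$. Put $\tau_1(z)=z$. Let $\tau_{m+1}(z)$ be the first $g_i(z)$ that is in $W_z$ and at distance greater than $\varepsilon$ from each of $\tau_1(z),\dots,\tau_m(z)$, or $z$ if there is none. These are bounded bisections, and by density $T=\{\tau_1,\dots,\tau_M\}$ has the approximation property in (i).

Start with the identities of the pieces and the bisections of Lemma \ref{isotropy}(ii), the latter cut into bounded parts. Close under products and inverses, then add such a $T$ for each $n$, each rational $\varepsilon>0$ and each finite set $F$ of the fields obtained so far; these fields are tame by Lemma \ref{tame}. Repeating countably often gives $S$, and (i) holds.

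For (ii), if $\xi\in L^2(N_y)$ is orthogonal to all left translates of all the $v^k_y$ then $\int\xi(gt)v^k_y(t)\,dh_y(t)=0$ for all $g$ and $k$. The normalised $v^k_y$ form an approximate identity, so $\xi=0$. Since $L_z$ is the sum of the spaces $L^2(K^z_y)$ and the values of $S$ are dense in each $K^z_y$, (ii) follows.
\end{proof}

We can now construct $H$. Consider the countably many functions $c$, $\theta\circ\sigma$ ($\sigma\in S$) and $z\mapsto\langle v_z,w_z\rangle$ ($v,w\in\mathcal{U}$), each of which is bounded on each piece. Choose a countable ring $\mathcal{B}$ of Borel subsets of $Z$, each contained in finitely many pieces, which
\begin{itemize}
\item contains the pieces and the domains of the members of $S$;
\item contains $Z_n\cap\{\varphi>t\}$ for all $n$, all rational $t$ and each function $\varphi$ just listed;
\item separates the points of each summand; and,
\item is closed under taking images by the maps $\bar\sigma$, $\sigma\in S$.
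\end{itemize}
For the third condition take a separating sequence in each summand, form the unions of the $k$th terms, and intersect these with the pieces.

Let $\hat Z$ be the Stone space of $\mathcal{B}$. It is the disjoint union of compact open metrisable sets $\hat Z_n$, and we let $\hat I$ be the union of those for which $Z_n\subseteq I$. The canonical map $\iota:Z\to\hat Z$ has dense image, and is Borel and injective on each summand. Each $\bar\sigma$ extends to a homeomorphism $\hat\sigma$ between compact open subsets of $\hat Z$. The listed functions extend to continuous functions $\hat c$, $\theta_\sigma$ and $\langle v,w\rangle$, on $\hat Z$ or on the domain of $\hat\sigma$. Identities and non-strict inequalities between them pass from $Z$ to $\hat Z$ by density.

In particular, for each $y\in\hat Z$ the kernel $\langle v,w\rangle(y)$ on $\mathcal{U}$ is positive semidefinite. Let $\hat L_y$ be the Hilbert space that it generates and $v_y$ the vector given by $v$. By Lemma \ref{nets}(ii), $\hat L_{\iota z}=L_z$. For $y$ in the domain of $\hat\sigma$ the assignment $v_y\mapsto(\sigma v)_{\hat\sigma y}$ extends to an isometry $\sigma_y$ of $\hat L_y$ onto $\hat L_{\hat\sigma y}$, whose inverse is induced by $\sigma^{-1}$.

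Let $\mathfrak{U}$ be the set of quadruples $\eta=(y',U,t,y)$, where $y,y'\in\hat Z$, $t\in\mathbb{R}$ and $U$ is a linear isometry of $\hat L_y$ onto $\hat L_{y'}$. It is a groupoid over $\hat Z$, by composing isometries and adding real numbers. Write $\eta v$ for $Uv_y$ and $\hat\theta(\eta)$ for $t$. Give $\mathfrak{U}$ the coarsest topology for which $y$, $y'$, $t$ and all the \emph{coefficients} $\langle\eta v,w_{y'}\rangle$, $v,w\in\mathcal{U}$, are continuous. This topology is separable and metrisable, and inversion is continuous.

Multiplication is continuous too. If $e$ is a linear combination of members of $\mathcal{U}$ then $\|\eta v-e\|$ is a continuous function of $\eta$, which can be made as small as we like near any given $\eta$ by choice of $e$. And $\langle\eta'\eta v,w\rangle$ differs from the continuous function $\langle\eta'e,w\rangle$ by at most $\|\eta v-e\|\,\|w\|$.

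The \emph{germ} of $\sigma\in S$ at $y$ is $[\sigma]_y=(\hat\sigma y,\sigma_y,\theta_\sigma(y),y)$. It depends continuously on $y$, and the germs form a subgroupoid of $\mathfrak{U}$ containing the units. Define $H^{y'}_y$ to be the closure, in $\mathfrak{U}^{y'}_y$, of the set of germs with source $y$ and range $y'$. The union $H$ of these sets is a subgroupoid, and we give it the subspace topology.

\begin{lemma}\label{lc}
$H$ is locally compact and its source and range maps are open. The open set $O=\{\eta\in H:\langle\eta u,u\rangle>0\}$ consists of arrows with $r(\eta)=s(\eta)$, and each
\[
C_n=\{\eta\in H:s(\eta)\in\hat Z_n,\ \langle\eta u,u\rangle\ge\tfrac12\}
\]
is compact.
\end{lemma}

\begin{proof}
An open subset of $H$ containing $\eta$ contains a germ $[\sigma]_y$ with $y=s(\eta)$, and so contains $[\sigma]_{y'}$ for all $y'$ near $y$. Hence $s$ is open, and so is $r$.

Let $T$ be given by Lemma \ref{nets}(i) for $n$, $F$ and $\varepsilon$. We claim that if $\eta\in O$ and $y=s(\eta)\in\hat Z_n$ then $r(\eta)=y$ and, for some $\tau\in T$,
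\begin{equation}\label{approx}
|\hat\theta(\eta)-\theta_\tau(y)|\le\varepsilon\quad\text{and}\quad\|\eta v-(\tau v)_y\|\le\varepsilon\quad(v\in F).
\end{equation}
For $\eta=[\sigma]_{\iota z}$ this follows from (\ref{detect}). For fixed $\sigma$ the hypothesis on $[\sigma]_y$ is an open condition on $y$ and, as $T$ is finite, the conclusion is a closed condition. So the claim holds for all germs. It then holds for all $\eta$ by the definition of $H$.

Take a sequence $\eta_j$ in $C_n$. By (\ref{approx}) the numbers $\hat\theta(\eta_j)$ are bounded. Passing to a subsequence we may assume that $s(\eta_j)\to y$, that $\hat\theta(\eta_j)\to t$ and that all coefficients converge. The limiting coefficients are those of an operator $U$ on $\hat L_y$ with $\|U\|\le1$. Given $F$ and $\varepsilon$, one $\tau\in T$ satisfies (\ref{approx}) for infinitely many $\eta_j$. Expanding the squared norms and passing to the limit gives $|t-\theta_\tau(y)|\le\varepsilon$ and
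\[
\|Uv_y-\tau_yv_y\|^2\le2\|v_y\|^2-2\langle Uv_y,(\tau v)_y\rangle\le\varepsilon^2\qquad(v\in F).
\]
So $U$ is a strong limit of the isometries $\tau_y$, and is therefore an isometry. The same argument applied to $\eta_j^{-1}\in C_n$ shows that $U^*$ is an isometry. Thus $(y,U,t,y)$ belongs to $\mathfrak{U}$. It is a limit of germs $[\tau]_y$, so belongs to $H$, and it is the limit of the $\eta_j$. It clearly lies in $C_n$, so $C_n$ is compact.

Lastly take any $\eta\in H$, with $y=s(\eta)\in\hat Z_n$. Choose a germ $[\sigma]_y$ with the same range as $\eta$, so close to $\eta$ that $[\sigma]_y^{-1}\eta$ is in the interior of $C_n$. Left multiplication by the germs of $\sigma$ is a homeomorphism between the clopen sets $r^{-1}(\operatorname{dom}\hat\sigma)$ and $r^{-1}(\operatorname{ran}\hat\sigma)$ of $H$. It carries $C_n\cap r^{-1}(\operatorname{dom}\hat\sigma)$ onto a compact neighbourhood of $\eta$.
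\end{proof}

\begin{proof}[Proof of Proposition \ref{atomic}]
We first construct the Haar system. As $r$ and $s$ are open, products of open subsets of $H$ are open. So $\hat N=\bigcup_mO^m$ is an open subgroupoid containing the units, on which $r=s$. By (D) it has a continuous Haar system $(\hat h_y)$. The function $F_0(\eta)=\max(0,\langle\eta u,u\rangle-\frac12)$ is continuous and positive at the units, and over $\hat Z_n$ it is supported in the compact subset $C_n$ of $\hat N$. We may therefore rescale by a positive continuous function so that $\int F_0\,d\hat h_y=\hat c(y)$ for all $y$.

The cosets $\eta\hat N_{s(\eta)}$ partition $H^y$ into open sets. Let $\hat\kappa^y$ equal $\eta\hat h_{s(\eta)}$ on each coset; this does not depend on the representative $\eta$. The resulting measures are Radon, have full support, are left invariant, and give positive measure to the isotropy groups. The open sets $\{[\sigma]_yn:y\in\operatorname{dom}\hat\sigma,\ n\in\hat N_y\}$ cover $H$. If $F\in C_c(H)$ is supported in one of them then
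\[
\int F\,d\hat\kappa^{\hat\sigma y}=\int F([\sigma]_yn)\,d\hat h_y(n),
\]
which is continuous in $y$, and $\int F\,d\hat\kappa^{y'}=0$ for $y'$ outside the clopen range of $\hat\sigma$. By a partition of unity $\hat\kappa$ is continuous.

Now fix a summand $K'$ of $K$, with unit space $Z'$. The set $\iota(Z')$ is Borel, and it is invariant because $\hat\sigma\iota=\iota\bar\sigma$. For $\gamma\in K'$ put
\[
\Phi(\gamma)=(\iota r(\gamma),\ \xi\mapsto\gamma\xi,\ \theta(\gamma),\ \iota s(\gamma)).
\]
This is an injective Borel homomorphism into $\mathfrak{U}$, continuous on each $K^{z'}_z$. Since coefficients of the regular representation vanish at infinity, a sequence in $K^{z'}_z$ whose image converges in $\mathfrak{U}$ has a convergent subsequence. So $\Phi(K^{z'}_z)$ is closed in $\mathfrak{U}^{\iota z'}_{\iota z}$. The germs with source $\iota z$ and range $\iota z'$ are exactly the $\Phi(\sigma(z))$ with $\bar\sigma z=z'$, and these $\sigma(z)$ are dense in $K^{z'}_z$. It follows that $\Phi$ is a Borel isomorphism of $K'$ onto $H|\iota(Z')$, and it respects $\theta$ and $I$ by construction.

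On the locally compact group $H^{\iota z}_{\iota z}$ both $\Phi_*h_z$ and the restriction of $\hat\kappa^{\iota z}$ are left Haar measures. Both give $F_0$ the integral $c(z)$, so they are equal. By left invariance $\Phi_*\kappa^z=\hat\kappa^{\iota z}$.
\end{proof}

\section{Extending to arbitrary orbits}

The aim now is to show that a Borel groupoid with a quasi-invariant system and no stray units is a thickening of a groupoid with an atomic Haar system. The first step is to cut the orbits into countably many parts.

\begin{lemma}\label{cut}
$G$ is a Borel groupoid with a quasi-invariant system. Then there are a thick set $X_0$ and a Borel map $p:X_0\to X_0$, with $pp=p$, such that each fibre $p^{-1}(p(x))$ is contained in the orbit of $x$ and has positive $\alpha_x$-measure.
\end{lemma}

\begin{proof}
Put $d(x,y)=\sup_B|\alpha_x(B)-\alpha_y(B)|$. This is a Borel pseudometric on $G^0$. Distinct orbits are disjoint analytic sets, so can be separated by a Borel set; hence $d(x,y)<1$ if and only if $x$ and $y$ are in the same orbit. Each orbit is separable for $d$, since its measures all lie in one space $L^1(\alpha_x)$. Write $B(x)=\{y:d(x,y)<\frac1{10}\}$.

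Take a refining sequence of finite Borel partitions of $G^0$ that generates the Borel sets, and let $P_n(x)$ be the cell of the $n$th partition containing $x$. For a cell $P$ with $\alpha_x(P)>0$ define a probability measure by averaging conditional measures:
\[
m^P_x(B)=\int\alpha_w(B\mid P)\,d\alpha_x(w).
\]
Then $|m^P_x(B)-m^P_y(B)|\le d(x,y)$ for $y$ in the orbit of $x$. Let $A_P$ be the Borel set of those $x\in P$ with $\alpha_x(P)>0$ and $m^P_x(B(x))>\frac9{10}$.

The union of the $A_P$ is thick. To see this fix an orbit, with its measure class, and cover it by countably many open balls $D$ of radius $\frac1{20}$. For each $w$ in the orbit, martingale convergence gives $\alpha_w(D\mid P_n(x))\to1$ for almost every $x\in D$. By Fubini's theorem, for almost every $x\in D$ this holds for almost every $w$, and then $m_x^{P_n(x)}(D)\to1$ by dominated convergence. As $D\subseteq B(x)$, such an $x$ belongs to some $A_P$.

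If $x,y\in A_P$ and $d(x,y)<\frac12$ then $m^P_x(B(x))>\frac9{10}$ and $m^P_x(B(y))>\frac25$. So $B(x)$ meets $B(y)$, and $d(x,y)<\frac15$. Make the sets $A_P$ disjoint, calling the results $A_1,A_2,\dots$, and say that $x$ and $y$ are equivalent if they lie in the same $A_j$ and $d(x,y)<\frac12$. By what has just been shown this is a Borel equivalence relation whose classes $E(x)$ have diameter at most $\frac15$. By separability each orbit contains only countably many classes. So $X_0=\{x\in\bigcup_jA_j:\alpha_x(E(x))>0\}$ is thick.

For $B$ in a countable algebra generating the Borel sets, let $\varphi_B(x)$ be the essential supremum of $y\mapsto\alpha_y(B)$ on $E(x)$, with respect to $\alpha_x$. The function $\varphi_B$ is Borel on $X_0$, is constant on classes, and is within $\frac15$ of $\alpha_x(B)$ at $x$. If $x,y\in A_j\cap X_0$ are inequivalent then $|\alpha_x(B)-\alpha_y(B)|>\frac25$ for some $B$, and so $\varphi_B(x)\ne\varphi_B(y)$.

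Give $X_0$ a Polish topology, generating its Borel sets, in which the sets $A_j\cap X_0$ are clopen and the $\varphi_B$ are continuous. Then the classes are closed. The support of the restriction of $\alpha_x$ to $E(x)$ is a non-empty closed subset of $E(x)$ depending only on the class, and the condition that it meets a given open set is Borel in $x$. Apply a Borel choice function for closed sets (12.13 of \cite{KechrisBook}) to this support, to obtain $p(x)$. The fibres of $p$ are the classes.
\end{proof}

The next lemma is a form of Mauldin's parametrisation theorem, \cite{Mauldin}; we include the short proof.

\begin{lemma}\label{param}
$q:D\to Z$ is a Borel map of standard Borel spaces and $(a_z)$ is a Borel family of non-atomic probability measures on its fibres. Then there is a Borel isomorphism $D\cong Z\times[0,1]$ over $Z$ carrying each $a_z$ to Lebesgue measure.
\end{lemma}

\begin{proof}
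Take a Borel injection $e:D\to[0,1]$ and put $j(x)=(q(x),a_{q(x)}\{e\le e(x)\})$. Then $j$ carries $a_z$ to Lebesgue measure. It is injective on the Borel set $D'$ of those $x$ with $a_{q(x)}\{t<e\le e(x)\}>0$ for all rational $t<e(x)$, and $D'$ is conull in every fibre.

Make $D'$ Polish with $q$ continuous. For each $z$ build a Cantor scheme of basic open sets, those at level $n$ having diameter less than $2^{-n}$ and $a_z$-measure in $(0,4^{-n})$, always taking the first suitable pair. This gives a Borel injection $Z\times2^{\mathbb{N}}\to D'$ over $Z$ whose image $M$ is null in every fibre. Use $j$ on $D'\setminus M$. What remains of $D$ and what remains of $Z\times[0,1]$ are null in every fibre, and each of them both contains and embeds in $Z\times2^{\mathbb{N}}$ over $Z$. So they are Borel isomorphic over $Z$ by the Schr\"oder--Bernstein argument.
\end{proof}

\begin{proposition}\label{structure}
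$G$ is a Borel groupoid with a quasi-invariant system $\lambda$ and no stray units. Then there are a Borel groupoid $K$ with an atomic Haar system, a Borel set $I\subseteq K^0$ and a Borel isomorphism $G\cong K[I]$ carrying each $\lambda^x$ to a measure equivalent to the corresponding member of the Haar system of $K[I]$. If $\lambda$ is a Haar system then the measures can be made equal.
\end{proposition}

\begin{proof}
Take $X_0$ and $p$ from Lemma \ref{cut}, and write $Z=p(X_0)$ and $F_z=p^{-1}(z)$. The set $Z$ is Borel and meets each orbit in a countable set. Disintegrating $f\lambda^z$ over $s$, using (B), gives a Borel family of probability measures $(m_x)_{x\in X_0}$ such that $m_x(G^z_x)=1$ for $\alpha_z$-almost every $x\in F_z$. Delete from $X_0$ the points outside $Z$ at which this fails; $X_0$ remains thick. By (A) there is then a Borel map $\tau$ on $X_0$ with $\tau(x)\in G^{p(x)}_x$ and $\tau(z)=z$ for $z\in Z$.

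The homomorphism $\gamma\mapsto\tau(r\gamma)\gamma\tau(s\gamma)^{-1}$ from $G|X_0$ to $G|Z$ carries the measures $f\lambda^z$, $z\in Z$, to an atomic quasi-invariant system. So by Lemma \ref{isotropy} the groups $N_z=G^z_z$ are locally compact, and $G|Z$ has an atomic Haar system $\kappa_0$ restricting to left Haar measures $h_z$ on them. Identify $G^z\cap s^{-1}(F_z)$ with $N_z\times F_z$ by $(g,x)\mapsto g\tau(x)$, and let $m$ be the restriction of $\lambda^z$ to this set.

Say $\lambda$ is a Haar system, so that $m$ is invariant under left translation by $N_z$. For non-negative Borel $\varphi$ and $\psi$, substitute $g^{-1}t$ for $t$ and then $tg$ for $g$ to get
\[
\iint\psi(g,x)\varphi(t)\,dm(g,x)\,dh_z(t)=\iint\psi(tg,x)\varphi(g^{-1})\,dh_z(t)\,dm(g,x).
\]
The inner integral on the right is $\int\psi(t,x)\,dh_z(t)$ multiplied by a factor depending only on $g$ and $\varphi$. Hence $m=h_z\otimes a_z$, where $a_z(B)=m(V_{0,z}\times B)/h_z(V_{0,z})$ is a Borel family. The Borel function $w(x)=\min(1,\int f(g\tau(x))\,dh_z(g))$ is positive and $a_z$-integrable.

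If $\lambda$ is only quasi-invariant, let $a_z$ be the restriction of $\alpha_z$ to $F_z$ and put $w=1$. A set $B$ is $m$-null if and only if $\int m(t^{-1}B)\,dh_z(t)=0$, and by Fubini's theorem this holds if and only if $B$ is $(h_z\otimes a_z)$-null. So $m$ is equivalent to $h_z\otimes a_z$.

Each $F_z$ contains only countably many atoms. So in either case we can partition $X_0$ into Borel sets $D_1,D_2,\dots$, with $w$ bounded away from zero on each, such that either $D_j$ contains no atom, or it consists of atoms and $p$ is injective on it. Notice that $a_z(D_j)<\infty$. Put
\[
K^0=\{(z,j):a_z(D_j)>0\},\qquad K^{(z,j)}_{(z',j')}=G^z_{z'},
\]
and let $I$ consist of the $(z,j)\in K^0$ for which $D_j$ contains no atom. On the arrows with range $(z,j)$ whose source has second coordinate $j'$, use the measure $a_{s(k)}(D_{j'})\,d\kappa_0^z(k)$. This defines an atomic Haar system $\kappa$ on $K$.

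For $x\in D_j$ put $q(x)=(p(x),j)$, provided this is in $K^0$. Then $q$ is defined on a thick set $X_1$. A unit $x\notin X_1$ is not an atom and is not stray, so $\alpha_x(q^{-1}(I))>0$. By (A) we can choose, in a Borel way, an arrow $\gamma_x\in G^x$ with source $x'\in q^{-1}(I)$. Put $q(x)=q(x')$ and (re)define $\tau(x)=\tau(x')\gamma_x^{-1}$. Now $q$ and $\tau$ are defined on all of $G^0$, and
\[
\gamma\mapsto\big(r\gamma,\ \tau(r\gamma)\gamma\tau(s\gamma)^{-1},\ s\gamma\big)
\]
is a Borel isomorphism from $G$ onto the groupoid of triples $(x,k,x')$ with $k\in K^{q(x)}_{q(x')}$.

Let $\omega_{(z,j)}$ be the normalised restriction of $a_z$ to $D_j$, a probability measure on $q^{-1}(z,j)$. Up to a null set, $G^x$ is a countable disjoint union of left translates of sets $N_z\times F_z$. By our description of $m$ the isomorphism therefore carries $\lambda^x$ to
\[
\int\delta_x\otimes\delta_k\otimes\omega_{s(k)}\,d\kappa^{q(x)}(k),
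\]
or to an equivalent measure in the quasi-invariant case. The map $q$ is bijective over $K^0\setminus I$, and over $I$ we apply Lemma \ref{param}. This identifies the groupoid of triples with $K[I]$.
\end{proof}

With $H$, $\hat\kappa$, $\hat\theta$ and $\hat I$ as in Proposition \ref{atomic}, put $\mathbb{G}=H[\hat I]$ and let $\beta$ be its Haar system. Then $\mathbb{G}$ is locally compact, $\beta$ is continuous, and $\Delta(a,\eta,b)=\exp\hat\theta(\eta)$ is a continuous homomorphism. The main theorem follows by combining the two propositions.

\begin{theorem}\label{main}
$G$ is a Borel groupoid with a quasi-invariant system $\lambda$, and $X$ is the set of its units that are not stray. Then there is a Borel isomorphism $\Phi$ from $G|X$ onto the reduction of $\mathbb{G}$ to an invariant Borel set such that $\Phi_*\lambda^x$ is equivalent to $\beta^{\Phi(x)}$ for every $x\in X$. If $\lambda$ is a Haar system then $\Phi$ can be chosen with $\Phi_*\lambda^x=\beta^{\Phi(x)}$ for every $x\in X$.

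Conversely, $\beta$ restricts to a Haar system without stray units on each such reduction.
\end{theorem}

\begin{proof}
$G|X$ has no stray units, so by Proposition \ref{structure} we may take it to be $K[I]$. Proposition \ref{atomic}, with $\theta=0$, identifies $K$ with $H|Y$ for an invariant Borel set $Y$, and $I$ with $\hat I\cap Y$. It therefore identifies $K[I]$, with its Haar system, with the reduction of $\mathbb{G}$ to $q^{-1}(Y)$. The converse holds because $\hat\kappa$ is atomic.
\end{proof}

Two Borel groupoids are \emph{Borel equivalent} if there are Borel functors between them that are mutually inverse up to Borel natural isomorphisms. Up to this equivalence the stray units are of no consequence:

\begin{corollary}
For a Borel groupoid $G$ these conditions are equivalent:

(1) $G$ has a quasi-invariant system,

(2) $G$ has a Haar system; and,

(3) $G$ is Borel equivalent to the reduction of $\mathbb{G}$ to an invariant Borel set.
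\end{corollary}

\begin{proof}
Assume (1). As $X$ is thick, (A) gives a Borel choice of arrows $\gamma_x\in G^x$ with source in $X$. So $G$ is Borel equivalent to $G|X$, which gives (3). Left translation by the $\gamma_x$ extends the Haar system that $G|X$ inherits from $\mathbb{G}$ to the whole of $G$, which gives (2). Clearly (2) implies (1).

Assume (3), with functors $\varphi:G\to\mathbb{G}|Y$ and $\psi:\mathbb{G}|Y\to G$ and a natural isomorphism $\epsilon_x:\psi\varphi(x)\to x$. Take a Borel $f>0$ on $\mathbb{G}$ with $\int f\,d\beta^y=1$ for all $y$, and let $\lambda^x$ be the image of $f\beta^{\varphi(x)}$ under $\eta\mapsto\epsilon_x\psi(\eta)$. Since $\gamma\epsilon_{s(\gamma)}\psi(\eta)=\epsilon_{r(\gamma)}\psi(\varphi(\gamma)\eta)$, this system is quasi-invariant.
\end{proof}

The theorem also has content for groupoids with $r=s$, that is, for group bundles.

\begin{corollary}
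There is a locally compact group bundle with a continuous Haar system whose restrictions to Borel sets include, up to Borel isomorphism, every Borel group bundle with a quasi-invariant system. In particular every locally compact group is one of its fibres.
\end{corollary}

\begin{proof}
The range map of $\mathbb{G}$ is open, so the units whose orbit is a single point form a closed invariant set. Reduce $\mathbb{G}$ to this set, and observe that a group bundle has no stray units.
\end{proof}

\section{Application to measured groupoids}

A \emph{measured groupoid} is a Borel groupoid $G$ with a Haar system $\lambda$ and a probability measure $\mu$ on $G^0$ that is \emph{quasi-invariant}; that is, $m=\int\lambda^x\,d\mu(x)$ is equivalent to its image $m^{-1}$ under inversion. By Hahn's theorem, \cite{Hahn}, each of Mackey's measure groupoids has this form after reduction to a conull set. The \emph{modular function} of $\mu$ is $dm/dm^{-1}$. It has a version that is a Borel homomorphism on the reduction to a conull Borel set (\cite{Hahn}, together with Theorem 5.1 of \cite{RamsayVirtual}).

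We can now answer the question raised in the introduction.

\begin{theorem}
$(G,\lambda,\mu)$ is a measured groupoid. Then there are a conull Borel set $X\subseteq G^0$, a Borel isomorphism $\Phi$ from $G|X$ onto the reduction of $\mathbb{G}$ to an invariant Borel set, and a probability measure $\mu'$ on $\mathbb{G}^0$ such that

(i) $\Phi_*\lambda^x=\beta^{\Phi(x)}$ for every $x\in X$,

(ii) $\mu'$ is equivalent to $\Phi_*\mu$; and,

(iii) $\mu'$ is quasi-invariant for $\beta$, and its modular function is the continuous homomorphism $\Delta$.
\end{theorem}

\begin{proof}
For a Borel set $B$ of units, $r^{-1}(B)$ is $m$-null if and only if $s^{-1}(B)$ is $m$-null. Therefore
\begin{equation}\label{null}
\mu(B)=0\quad\text{if and only if}\quad\alpha_x(B)=0\text{ for $\mu$-almost every }x.
\end{equation}
In particular the set $X$ of units that are not stray is conull. By Proposition \ref{structure} we may now assume that $G=K[I]$, where $K$ has an atomic Haar system $\kappa$.

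Put $\mu_K=q_*\mu$ and $\mu_0=\int\omega_z\,d\mu_K(z)$. Given $B$, let $B'=q^{-1}\{z:\omega_z(B)>0\}$. Then $\alpha_x(B)>0$ if and only if $\alpha_x(B')>0$. So by (\ref{null}), $\mu(B)=0$ if and only if $\mu(B')=0$, which says exactly that $\mu_0(B)=0$. Thus $\mu_0$ is equivalent to $\mu$, and hence is quasi-invariant.

Writing $m_K=\int\kappa^z\,d\mu_K(z)$ we have
\[
\int\lambda^x\,d\mu_0(x)=\int\omega_{r(k)}\otimes\delta_k\otimes\omega_{s(k)}\,dm_K(k).
\]
Inversion exchanges the outer factors and inverts $k$. So $\mu_K$ is quasi-invariant for $\kappa$, and the modular function of $\mu_0$ at $(a,k,b)$ is the modular function of $\mu_K$ at $k$.

Choose a version of the latter that is a Borel homomorphism on the reduction to a conull Borel set. Since $\kappa$ is atomic, (\ref{null}) applied to $K$ shows that the saturation of a null Borel set is null, so the conull set can be taken to be invariant. Extend the homomorphism by $1$ to the rest of $K$ and let $\theta$ be its logarithm. Proposition \ref{atomic}, applied to $(K,\kappa,\theta,I)$, gives $\Phi$ as in the proof of Theorem \ref{main}, and now $\Delta\circ\Phi$ is the modular function of $\mu_0$. Put $\mu'=\Phi_*\mu_0$. This measure is concentrated on an invariant set over which $\Phi$ is an isomorphism preserving the Haar systems, so (iii) holds.
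\end{proof}

\section{Further work}

Two questions are not addressed by the construction.

1. The groupoid $\mathbb{G}$ necessarily carries many quasi-invariant measures with modular function $\Delta$. For a given ergodic measured groupoid one would like a minimal model on which such a measure is unique up to scale, in the manner of the Jewett--Krieger theorem. This would need a much more careful choice of the ring $\mathcal{B}$.

2. We have no control over the isotropy groups that appear at the new points of $\hat Z$. Even if a single groupoid with amenable isotropy is put through the construction, these limit groups need not be amenable. It would be interesting to know which Borel amenable groupoids, in the sense of \cite{RenaultBorel}, have a model that is topologically amenable.

\begin{thebibliography}{FHM78}

\bibitem[B19]{Buneci} Buneci, M.R. \emph{A second countable locally compact transitive groupoid without open range map.} Proc. Amer. Math. Soc. \textbf{147} (2019) 3603--3610.

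\bibitem[C25]{Chen} Chen, R. \emph{Componentwise Polish groupoids and equivalence relations.} arXiv:2507.04138 (2025).

\bibitem[CS10]{CrootSisask} Croot, E. and Sisask, O. \emph{A probabilistic technique for finding almost-periods of convolutions.} Geom. Funct. Anal. \textbf{20} (2010) 1367--1396.

\bibitem[E08]{Enock} Enock, M. \emph{Measured quantum groupoids with a central basis.} arXiv:0808.4052 (2008).

\bibitem[FHM78]{FHM} Feldman, J., Hahn, P. and Moore, C.C. \emph{Orbit structure and countable sections for actions of continuous groups.} Adv. Math. \textbf{28} (1978) 186--230.

\bibitem[H78]{Hahn} Hahn, P. \emph{Haar measure for measure groupoids.} Trans. Amer. Math. Soc. \textbf{242} (1978) 1--33.

\bibitem[Ka17]{Kallenberg} Kallenberg, O. \emph{Random Measures, Theory and Applications.} Springer, 2017.

\bibitem[Ke92]{KechrisSections} Kechris, A.S. \emph{Countable sections for locally compact group actions.} Ergodic Theory Dynam. Systems \textbf{12} (1992) 283--295.

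\bibitem[Ke95]{KechrisBook} Kechris, A.S. \emph{Classical Descriptive Set Theory.} Graduate Texts in Mathematics \textbf{156}, Springer, 1995.

\bibitem[M57]{MackeyBorel} Mackey, G.W. \emph{Borel structure in groups and their duals.} Trans. Amer. Math. Soc. \textbf{85} (1957) 134--165.

\bibitem[M66]{MackeyVirtual} Mackey, G.W. \emph{Ergodic theory and virtual groups.} Math. Ann. \textbf{166} (1966) 187--207.

\bibitem[Ma79]{Mauldin} Mauldin, R.D. \emph{Borel parametrizations.} Trans. Amer. Math. Soc. \textbf{250} (1979) 223--234.

\bibitem[Ra71]{RamsayVirtual} Ramsay, A. \emph{Virtual groups and group actions.} Adv. Math. \textbf{6} (1971) 253--322.

\bibitem[Ra82]{RamsayTop} Ramsay, A. \emph{Topologies on measured groupoids.} J. Funct. Anal. \textbf{47} (1982) 314--343.

\bibitem[Re80]{RenaultBook} Renault, J. \emph{A Groupoid Approach to $C^*$-Algebras.} Lecture Notes in Mathematics \textbf{793}, Springer, 1980.

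\bibitem[Re91]{RenaultIdeal} Renault, J. \emph{The ideal structure of groupoid crossed product $C^*$-algebras.} J. Operator Theory \textbf{25} (1991) 3--36.

\bibitem[Re15]{RenaultBorel} Renault, J. \emph{Topological amenability is a Borel property.} Math. Scand. \textbf{117} (2015) 5--30.

\bibitem[V63]{Varadarajan} Varadarajan, V.S. \emph{Groups of automorphisms of Borel spaces.} Trans. Amer. Math. Soc. \textbf{109} (1963) 191--220.

\bibitem[W40]{Weil} Weil, A. \emph{L'int\'egration dans les groupes topologiques et ses applications.} Hermann, 1940.

\end{thebibliography}
\end{document}
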